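# An elementary proof of the moment inequalities for circular beta-ensembles

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $Z_n=(e^{i\theta_1},\dots,e^{i\theta_n})$ follow the circular $\beta$-ensemble, and let $p_\mu$ be the power sum indexed by a partition $\mu$. Jiang and Matsumoto used Jack functions to compare $\mathbb E[p_\mu(Z_n)\overline{p_\nu(Z_n)}]$ with the corresponding Gaussian moment. We prove their theorem for all $\beta>0$, with the same constants and the same range of $n$, without Jack functions. One integration by parts shows that two $2\times2$ block matrices commute, and the inequalities follow by induction on the degree. A second integration by parts gives their estimate of $\mathbb E|p_m(Z_n)|^2-n$, with the rate $1/m$ for every $\beta$.

## 1. Introduction

Let $U_n$ be a Haar-distributed $n\times n$ unitary matrix. The low-order moments of the traces of its powers are exactly Gaussian. If $a_j,b_j$ are nonnegative integers and $n\ge\max\{\sum_j ja_j,\sum_j jb_j\}$, then

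$$
\mathbb E\Big[\prod_{j=1}^k(\operatorname{Tr}U_n^j)^{a_j}\,\overline{(\operatorname{Tr}U_n^j)^{b_j}}\Big]=\delta_{ab}\prod_{j=1}^k j^{a_j}a_j!. \tag{1.1}
$$

This is due to Diaconis and Shahshahani [2] and Diaconis and Evans [1]. Pastur and Vasilchuk [12] obtained such identities by integration by parts on the group.

The eigenangles of $U_n$ form the case $\beta=2$ of the circular $\beta$-ensemble, whose density on $[0,2\pi)^n$ is

$$
\rho(\theta_1,\dots,\theta_n)=\mathrm{Const}\cdot\prod_{1\le j<k\le n}|e^{i\theta_j}-e^{i\theta_k}|^\beta,\qquad\beta>0. \tag{1.2}
$$

For $\beta\ne2$ the moments depend on $n$. The main theorem of Jiang and Matsumoto [5, Theorem 1] replaces (1.1) by explicit inequalities. Our aim is a short, self-contained proof of that theorem.

The argument in [5] expands power sums in Jack functions. It relies on their orthogonality for two different inner products and on the evaluation of the ratio of the two norms [8, Chapter VI, Section 10]. Webb [14] takes the resulting inequalities as input for Stein's method, and Gorbunov [3] uses Jack expansions to prove Szegő-type theorems. Gaussian limits have also been reached without Jack functions, by Lambert [6] through loop equations and by Li [7] through Verblunsky coefficients and Stein's method. We know of no earlier proof of the finite-$n$ inequalities that avoids Jack functions.

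Our method is to single out one particle and consider polynomials in that particle and the power sums. The Gram matrix of these polynomials has a block form which contains the Gram matrix of the previous degree. It also commutes with an explicit operator $L$ that has a similar block form. Comparing one block of the two products gives the induction step. We do not need the eigenvectors of $L$, or even the constant in (1.2).

The operator $L$ is not new. It is the Lax operator of Nazarov and Sklyanin [11], in the form studied by Mickler and Moll [10], and its recursive structure appears in Mickler [9]. Writing such an operator in $n$ variables as a Dunkl-type operator follows Sergeev and Veselov [13]. The symmetry of Dunkl-type operators for the weight (1.2) is classical; see Heckman [4]. What we add is the block recursion for the Gram matrix. The few facts about $L$ that we use are all proved below.

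Section 2 states the theorem and recalls its asymptotic consequences. Section 3 contains the proofs.

## 2. Moment inequalities for circular beta-ensembles

Throughout, $\alpha=2/\beta$, $x_j=e^{i\theta_j}$ and $Z_n=(x_1,\dots,x_n)$. A partition $\mu$ has weight $|\mu|$, length $l(\mu)$, and $m_a(\mu)$ parts equal to $a$. Put

$$
z_\mu=\prod_{a\ge1}a^{m_a(\mu)}m_a(\mu)!,\qquad p_a(Z_n)=\sum_{j=1}^n x_j^a,\qquad p_\mu=\prod_{i=1}^{l(\mu)}p_{\mu_i}.
$$

For $0\le K\le n$, define

$$
r_K=\frac{n-K+1}{n-K+\alpha}=1+\frac{1-\alpha}{n-K+\alpha},\qquad A=\min\{1,r_K^K\},\qquad B=\max\{1,r_K^K\}. \tag{2.1}
$$

These are the constants $A$ and $B$ of [5].

**Theorem 1** (Jiang and Matsumoto). *Let $\beta>0$, let $\theta_1,\dots,\theta_n$ have density (1.2), and let $\mu,\nu$ be partitions.*

(a) *If $n\ge K=|\mu|$, then*

$$
A\le\frac{\mathbb E|p_\mu(Z_n)|^2}{\alpha^{l(\mu)}z_\mu}\le B.
$$

(b) *If $|\mu|\ne|\nu|$, then $\mathbb E[p_\mu(Z_n)\overline{p_\nu(Z_n)}]=0$. If $\mu\ne\nu$ and $n\ge K=\max\{|\mu|,|\nu|\}$, then*

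$$
\big|\mathbb E[p_\mu(Z_n)\overline{p_\nu(Z_n)}]\big|\le\max\{|A-1|,|B-1|\}\,\alpha^{(l(\mu)+l(\nu))/2}(z_\mu z_\nu)^{1/2}.
$$

(c) *For all $m\ge1$ and $n\ge2$,*

$$
\big|\mathbb E|p_m(Z_n)|^2-n\big|\le\frac{n^3\,2^{n\beta}}{\pi m}.
$$

Parts (a) and (b) are as in [5]. The bound in part (c) of [5] is $C(\beta)\,n^32^{n\beta}/m^{\min\{1,\beta\}}$, which follows from the one above with $C(\beta)=1/\pi$.

For $\beta=2$ we have $A=B=1$, which gives (1.1). For any $\beta$ and fixed $K$, both $A$ and $B$ tend to $1$ as $n\to\infty$. Let $\xi_1,\xi_2,\dots$ be independent, centered, rotation-invariant complex Gaussians with $\mathbb E|\xi_a|^2=\alpha a$. Then $\mathbb E[\prod_i\xi_{\mu_i}\prod_j\bar\xi_{\nu_j}]=\delta_{\mu\nu}\alpha^{l(\mu)}z_\mu$. Theorem 1 and the method of moments therefore give Corollary 1 and Theorem 2 of [5].

**Corollary 1.** *For every $\beta>0$:*

(a) *$\mathbb E[p_\mu(Z_n)\overline{p_\nu(Z_n)}]\to\delta_{\mu\nu}\alpha^{l(\mu)}z_\mu$ as $n\to\infty$. For each fixed $k$, the vector $(p_1(Z_n),\dots,p_k(Z_n))$ converges in law to $(\xi_1,\dots,\xi_k)$.*

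(b) *For each fixed $n\ge2$, $\mathbb E|p_m(Z_n)|^2\to n$ as $m\to\infty$.*

The paper [5] also has separate variance estimates and limit theorems for $\beta=1,4$, which are not treated here.

## 3. Proofs of the moment inequalities in Section 2

In Section 3.1 we compute the two block matrices, show that they commute, and deduce (a) and (b). Section 3.2 proves (c) and can be read independently.

### 3.1. Proofs of (a) and (b) of Theorem 1

Regard $w,p_1,p_2,\dots$ as independent indeterminates, with $\deg w=1$ and $\deg p_a=a$. Let $V_K$ be the finite-dimensional space of complex polynomials in them that are homogeneous of degree $K$. Let $\Lambda_K\subset V_K$ consist of those that do not involve $w$.

Define a Hermitian inner product, linear in the first argument, by making the monomials $w^kp_\mu$ orthogonal with

$$
\|w^kp_\mu\|^2=\alpha^{l(\mu)}z_\mu. \tag{3.1}
$$

Adjoints and inequalities between operators always refer to this inner product. Since $\|p_ap_\mu\|^2=\alpha a\,(m_a(\mu)+1)\|p_\mu\|^2$, the adjoint of multiplication by $p_a$ is

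$$
p_a^*=\alpha a\,\frac{\partial}{\partial p_a}.
$$

For $K\ge1$, each element of $V_K$ is uniquely $f+wh$ with $f\in\Lambda_K$ and $h\in V_{K-1}$, and $\|f+wh\|^2=\|f\|^2+\|h\|^2$. All block matrices below refer to this orthogonal decomposition $V_K\cong\Lambda_K\oplus V_{K-1}$.

For $k\ge0$ and a polynomial $f$ not involving $w$, set

$$
L(w^kf)=(\alpha-1)k\,w^kf+\sum_{a=1}^k w^{k-a}p_af+\sum_{a\ge1}w^{k+a}p_a^*f. \tag{3.2}
$$

The linear operator $L$ preserves the degree. Write $L_K$ for its restriction to $V_K$. For $K\ge1$, define $D:\Lambda_K\to V_{K-1}$ as follows, with its adjoint displayed alongside:

$$
Df=\sum_{a\ge1}w^{a-1}p_a^*f,\qquad D^*(w^{a-1}u)=p_au\quad(u\in\Lambda_{K-a}).
$$

Euler's identity for homogeneous polynomials gives $D^*D=\sum_a p_ap_a^*=\alpha K$. In particular, $D$ is injective.

**Lemma 3.1.** *We have $L_0=0$ and, for $K\ge1$,*

$$
L_K=\begin{pmatrix}0&D^*\\ D&L_{K-1}+\alpha-1\end{pmatrix}. \tag{3.3}
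$$

*For every $K\ge0$, the operator $L_K$ is self-adjoint and $L_K\ge-K$.*

*Proof.* The case $k=0$ of (3.2) says that $Lf=wDf$. The cases $k\ge1$ say that $L(wh)=D^*h+w(L+\alpha-1)h$, where $D^*h$ is the term $a=k$ of the first sum. This proves (3.3), and self-adjointness follows by induction.

Suppose that $L_{K-1}\ge-(K-1)$. Then $L_{K-1}+\alpha-1+K\ge\alpha$. For $g=f+wh\in V_K$, using $\|Df\|^2=\alpha K\|f\|^2$, we get

$$
\langle(L_K+K)g,g\rangle\ge K\|f\|^2+2\operatorname{Re}\langle Df,h\rangle+\alpha\|h\|^2=\frac1\alpha\|Df+\alpha h\|^2\ge0.\qquad\square
$$

We now bring in the ensemble. For $g\in V_K$, let $g_j$ be the polynomial in $x_1,\dots,x_n$ obtained by substituting $w=x_j$ and $p_a=p_a(Z_n)$. Define self-adjoint operators $G_K$ on $V_K$ and $M_K$ on $\Lambda_K$ by

$$
\langle G_Kg,h\rangle=\mathbb E[g_1\overline{h_1}],\qquad\langle M_Kf,u\rangle=\mathbb E[f(Z_n)\overline{u(Z_n)}].
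$$

Parts (a) and (b) of Theorem 1 will follow from a bound on the eigenvalues of $M_K$.

**Lemma 3.2.** *For $K\ge1$,*

$$
G_K=\begin{pmatrix}M_K&\frac1nM_KD^*\\[2pt] \frac1nDM_K&G_{K-1}\end{pmatrix}. \tag{3.4}
$$

*Proof.* The upper left block is the definition of $M_K$. The lower right block is $G_{K-1}$ because $|x_1|=1$. Let $f\in\Lambda_K$ and $h=w^{a-1}u$ with $u\in\Lambda_{K-a}$. Since the $x_j$ are exchangeable,

$$
\langle G_K(wh),f\rangle=\mathbb E\big[x_1^a\,u(Z_n)\overline{f(Z_n)}\big]=\frac1n\mathbb E\big[(p_au)(Z_n)\overline{f(Z_n)}\big]=\frac1n\langle M_KD^*h,f\rangle.
$$

This gives the upper right block, and the lower left block is its adjoint. $\square$

**Lemma 3.3.** *For every $K\ge0$, $G_KL_K=L_KG_K$.*

*Proof.* Put $\partial=x_1\,\partial/\partial x_1$, which is $-i\,\partial/\partial\theta_1$ on the torus. For $j\ge2$, put $c_j=x_j/(x_1-x_j)$. We first check that

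$$
(Lg)_1=\alpha\,\partial g_1+\sum_{j=2}^n c_j(g_1-g_j). \tag{3.5}
$$

Take $g=w^kf$ with $f$ not involving $w$, and evaluate all power sums at $Z_n$. The chain rule and the geometric sum give

$$
\alpha\,\partial g_1=\alpha k\,x_1^kf+\sum_{a\ge1}x_1^{k+a}p_a^*f,
$$

$$
\sum_{j=2}^nc_j(g_1-g_j)=\sum_{j=2}^n\sum_{a=1}^kx_1^{k-a}x_j^af=\sum_{a=1}^kx_1^{k-a}p_af-k\,x_1^kf.
$$

Adding these and comparing with (3.2) proves (3.5).

On the torus, $\overline{c_j}=x_1/(x_j-x_1)$, which is $c_j$ with $x_1$ and $x_j$ interchanged. Since $\alpha\beta/2=1$,

$$
\sum_{j=2}^n(c_j-\overline{c_j})=\sum_{j=2}^n\frac{x_1+x_j}{x_1-x_j}=-i\sum_{j=2}^n\cot\frac{\theta_1-\theta_j}{2}=\alpha\,\frac{\partial\rho}{\rho}.
$$

Also $\overline{\partial h_1}=-\partial\overline{h_1}$. Hence, for $g,h\in V_K$, formula (3.5) yields

$$
\Big((Lg)_1\overline{h_1}-g_1\overline{(Lh)_1}\Big)\rho=\alpha\,\partial\big(g_1\overline{h_1}\,\rho\big)-\sum_{j=2}^n\Big(c_j\,g_j\overline{h_1}-\overline{c_j}\,g_1\overline{h_j}\Big)\rho. \tag{3.6}
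$$

Every term is integrable, because $|c_j|\rho\le\mathrm{Const}\cdot|x_1-x_j|^{\beta-1}$ and $\beta>0$.

As a function of $\theta_1$, the product $g_1\overline{h_1}\rho$ is periodic, continuous, and smooth off finitely many points, with an integrable derivative. So the first term on the right of (3.6) has integral zero. The $j$th summand changes sign when $x_1$ and $x_j$ are interchanged, so it also has integral zero.

Thus $\langle G_KL_Kg,h\rangle=\langle G_Kg,L_Kh\rangle$. Since $L_K$ is self-adjoint, the lemma follows. $\square$

Let

$$
\varphi(s)=\frac{s}{s+\alpha-1},\qquad s\ge1.
$$

This function is positive and monotone, and it tends to $1$ at infinity. For $1\le K\le n$ we have $r_K=\varphi(n-K+1)$. Therefore

$$
\varphi(s)\ \text{lies between }1\text{ and }r_K\quad\text{whenever } s\ge n-K+1. \tag{3.7}
$$

Let $I_K$ be the closed interval with endpoints $1$ and $r_1r_2\cdots r_K$, and let $I_0=\{1\}$. By (3.7), each of $r_1,\dots,r_K$ lies between $1$ and $r_K$. Hence $I_K\subset[A,B]$.

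**Proposition 1.** *Let $0\le K\le n$. There is a self-adjoint operator $N_K$ on $V_K$ that agrees with $M_K$ on $\Lambda_K$, has all its eigenvalues in $I_K$, and satisfies*

$$
nG_K=(n+L_K)N_K.
$$

*In particular, all eigenvalues of $M_K$ lie in $[A,B]$.*

*Proof.* For $K=0$, take $N_0=1$. Now let $1\le K\le n$ and assume the result for $K-1$. On $V_{K-1}$, put

$$
X=n+L_{K-1},\qquad Y=X+\alpha-1.
$$

By Lemma 3.1, $X\ge n-K+1\ge1$ and $Y\ge\alpha$, so both are invertible. Define

$$
T=nY^{-1}G_{K-1}=\varphi(X)N_{K-1}.
$$

By Lemma 3.3, $N_{K-1}=nX^{-1}G_{K-1}$ commutes with $X$, so the two have a common orthonormal eigenbasis. Thus $T$ is self-adjoint, and its eigenvalues have the form $\varphi(s)t$ with $s\ge n-K+1$ and $t\in I_{K-1}$. All the $r_k$ lie on the same side of $1$, so (3.7) shows that these eigenvalues belong to $I_K$.

Next, use (3.3) and (3.4) to compare the lower left blocks in $L_KG_K=G_KL_K$:

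$$
DM_K+\tfrac1n(L_{K-1}+\alpha-1)DM_K=G_{K-1}D.
$$

This says $YDM_K=nG_{K-1}D$, that is,

$$
DM_K=TD. \tag{3.8}
$$

Since $D$ is injective, every eigenvalue of $M_K$ is an eigenvalue of $T$. Hence $N_K=\operatorname{diag}(M_K,T)$ is self-adjoint with all eigenvalues in $I_K$.

Finally, the adjoint of (3.8) is $D^*T=M_KD^*$, and $YT=nG_{K-1}$. Therefore

$$
(n+L_K)N_K=\begin{pmatrix}n&D^*\\ D&Y\end{pmatrix}\begin{pmatrix}M_K&0\\0&T\end{pmatrix}=\begin{pmatrix}nM_K&M_KD^*\\ DM_K&nG_{K-1}\end{pmatrix}=nG_K.\qquad\square
$$

*Proof of (a) and (b) of Theorem 1.* By (3.1), the ratio in (a) equals $\langle M_Kp_\mu,p_\mu\rangle/\|p_\mu\|^2$. It lies in $[A,B]$ by Proposition 1.

Rotating every $x_j$ by the same angle $t$ preserves (1.2) and multiplies $p_\mu(Z_n)\overline{p_\nu(Z_n)}$ by $e^{it(|\mu|-|\nu|)}$. So the expectation vanishes when $|\mu|\ne|\nu|$.

It remains to treat $\mu\ne\nu$ with $|\mu|=|\nu|=K\le n$. Here $\langle p_\mu,p_\nu\rangle=0$, so Proposition 1 gives

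$$
\big|\mathbb E[p_\mu(Z_n)\overline{p_\nu(Z_n)}]\big|=\big|\langle(M_K-1)p_\mu,p_\nu\rangle\big|\le\max\{|A-1|,|B-1|\}\,\|p_\mu\|\,\|p_\nu\|.
$$

By (3.1), this is the bound in (b). $\square$

**Example.** For $K=1$ the induction gives $M_1=T=r_1$, that is,

$$
\mathbb E|p_1(Z_n)|^2=\frac{\alpha n}{n+\alpha-1}.
$$

Now let $K=2\le n$. The relations $Lp_1=\alpha w$ and $Lw=p_1+(\alpha-1)w$ show that $L_1$ has eigenvalues $\alpha$ and $-1$. Since $N_1=r_1$ is scalar and $D:\Lambda_2\to V_1$ is bijective, the eigenvalues of $M_2$ are

$$
\frac{n(n+\alpha)}{(n+\alpha-1)(n+2\alpha-1)}\qquad\text{and}\qquad\frac{n(n-1)}{(n+\alpha-1)(n+\alpha-2)}.
$$

These agree with the Jack function computation in the Appendix of [5].

### 3.2. Proof of (c) of Theorem 1

By exchangeability,

$$
\mathbb E|p_m(Z_n)|^2-n=n(n-1)\,\mathbb E\big[x_1^m\,\overline{x_2^m}\big]. \tag{3.9}
$$

Condition on $x_2,\dots,x_n$, which are almost surely distinct. The conditional density of $\theta_1$ is $q/\int q$, where

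$$
q(\theta)=\prod_{j=2}^n|e^{i\theta}-x_j|^\beta
$$

and all integrals are over $[0,2\pi]$.

The zeros of $q$ cut the circle into $n-1$ arcs. On each arc,

$$
(\log q)''(\theta)=-\frac\beta4\sum_{j=2}^n\csc^2\frac{\theta-\theta_j}{2}<0,
$$

so $q$ rises from $0$ to a maximum and then falls back to $0$. Hence $q$ is absolutely continuous and $\int|q'|\le2(n-1)\max q$. Integration by parts gives

$$
\big|\mathbb E[x_1^m\mid x_2,\dots,x_n]\big|\le\frac{\int|q'|}{m\int q}\le\frac{2(n-1)}{m}\cdot\frac{\max q}{\int q}. \tag{3.10}
$$

Clearly $\max q\le2^{(n-1)\beta}$. Since $\int\log|e^{i\theta}-x_j|\,d\theta=0$ for each $j$, Jensen's inequality gives $\int q\ge2\pi$. Combining these bounds with (3.9) and (3.10), we obtain

$$
\big|\mathbb E|p_m(Z_n)|^2-n\big|\le\frac{n(n-1)^2\,2^{(n-1)\beta}}{\pi m}\le\frac{n^3\,2^{n\beta}}{\pi m}.\qquad\square
$$

**Remark.** It is suggested in [5] that the dependence on $n$ in (c) might be improved. In fact it can be made polynomial. Bernstein's inequality states that $\max|P'|\le d\max|P|$ on the unit circle for every polynomial $P$ of degree $d$. For $P(x)=\prod_{j\ge2}(x-x_j)$, it shows that $|P|\ge\frac12\max|P|$ on an arc of length $1/(n-1)$. Thus $\max q/\int q\le2^\beta(n-1)$, and (3.9) and (3.10) give

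$$
\big|\mathbb E|p_m(Z_n)|^2-n\big|\le\frac{2^{\beta+1}n^4}{m}.
$$
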